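\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts}
\usepackage{fullpage}

\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rb}{\overline{\mathbb{R}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{asmp}{Assumption}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\proof}{\noindent {\bf Proof:} }
\newcommand{\qed}{\hfill {\bf QED}\medskip}

\begin{document}

\title{Reshaping parameter shifts in low dimension: Avoidable tipping and a classification of tipping rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We ask which sets of rates can lead to rate-induced tipping when a given path of stable equilibria is traversed with different time profiles. For one-dimensional systems we prove a converse to a criterion of Ashwin, Perryman and Wieczorek: if the initial equilibrium lies in the final basin of attraction then, whatever the rest of the bifurcation diagram, some profile tips at no rate at all. If there are no bifurcations on the basin boundary, counting crossings of horizontal lines in the diagram gives a trichotomy. Either no profile tips, or every profile has exactly one critical rate, or any finite collection of tipping windows can be prescribed exactly. In arbitrary dimension we give conditions on the basins under which some profile never tips. We also show that the one-dimensional theorems do not extend to all systems. After one saddle-node on the basin boundary, the diagram no longer decides whether the critical rate is unique. In the plane, even the autonomous phase portraits do not decide whether tipping can be avoided.
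\end{abstract}

\section{Introduction}

A system whose stable state persists under a change of input may still fail to follow that state if the change is made at the wrong speed. This is {\em rate-induced tipping}, or R-tipping \cite{AWVC}. Ashwin, Perryman and Wieczorek \cite{APW} formulated it for {\em parameter shifts} $\Lambda(rt)$, which carry a stable equilibrium along a path from $X_-$ to $X_+$ at a rate $r$. Their main result \cite[Thm 3.2]{APW} gives three sufficient conditions for one-dimensional systems. If each basin along the path contains the closure of the set of earlier equilibria ({\em forward basin stability}), there is no tipping. If an equilibrium lies in a later basin of another stable branch that continues to the end of the shift, then some reparametrization of $\Lambda$ tips. If $X_-$ lies in the final basin of another stable equilibrium, then $\Lambda$ tips at large rates, whatever its profile.

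Kiers and Jones \cite{KJ} extended the last two statements to all dimensions, showed that the first fails in the plane, and replaced it by a condition on inflowing sets. Wieczorek, Xie and Ashwin \cite{WXA} gave criteria in terms of thresholds and connecting orbits. For scalar equations, Kuehn and Longo \cite{KL} described critical rates as collisions of an attracting and a repelling solution, and Zhang \cite{Zhang} found the least peak speed that tips a rigidly translated system. Examples with several critical rates appear in \cite{APW,LNOR,OW,SJ}, and conditions for a unique critical rate are sought in \cite{BFHJW} for a spatial model. We know of no earlier result that decides when {\em every} profile tips at some rate, or that determines the sets of tipping rates that a given system can have.

This paper has three goals:
\begin{itemize}
\item[(a)] to decide when one choice of profile prevents tipping at all rates simultaneously;
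\item[(b)] to replace the sufficient conditions of \cite[Thm 3.2]{APW} by a classification of the possible sets of tipping rates;
\item[(c)] to find how far such answers can be read from the autonomous system.
\end{itemize}

Section~\ref{sec:tracking} applies in any dimension. It builds shifts from pauses on widely separated time scales, a development of the slow--fast--slow reparametrization in \cite{APW}. Theorem~\ref{thm:anydim} shows that a forward basin stable path with $X_-$ in its final basin always has a profile that never tips. Section~\ref{sec:oned} contains our main results, for one dimension:
\begin{itemize}
\item Every profile tips at some rate if and only if $X_-$ lies outside the closure of the final basin (Theorem~\ref{thm:avoid}; the case where $X_-$ is on the boundary needs a mild condition on the tails of $\Lambda$).
\item If the basin boundary does not bifurcate, then every profile has exactly one critical rate if and only if a {\em crossing number} $\nu$ equals one (Theorem~\ref{thm:class}).
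\item If $\nu\geq2$, every finite union of compact intervals is exactly the set of tipping rates of some profile, up to a forced half-line of large rates (Theorem~\ref{thm:class}; when $X_-$ is on the boundary we prescribe the set on any bounded range of rates).
\end{itemize}
Section~\ref{sec:examples} gives applications and the counterexamples that address (c). Section~\ref{sec:discuss} records what remains open.

\subsection{The setting: reparametrized shifts}

Let $f\in C^2(\R^{n+1},\R^n)$ and $r>0$, and consider
\begin{equation}
\label{eq:ode}
\frac{dx}{dt}=f(x,\Lambda(rt)).
\end{equation}
As in \cite{APW}, $\Lambda$ belongs to the class $\cP(\lambda_-,\lambda_+)$ of $C^2$ maps $\R\to(\lambda_-,\lambda_+)$ with $\Lambda(s)\to\lambda_\pm$ and $\Lambda'(s)\to0$ as $s\to\pm\infty$. It need not be monotonic.

\begin{asmp}
The autonomous system $dx/dt=f(x,\lambda)$ has a continuous branch of linearly stable equilibria over the whole of $[\lambda_-,\lambda_+]$.
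\end{asmp}

For $s\in\Rb=[-\infty,\infty]$ put $F(x,s)=f(x,\Lambda(s))$. Let $X(s)$ be the point of the branch at $\Lambda(s)$ and let $\B(s)$ be its basin of attraction for $F(\cdot,s)$. We write $X_\pm=X(\pm\infty)$ and $\B_+=\B(\infty)$. The set $\{(x,s):x\in\B(s)\}$ is open in $\R^n\times\Rb$.

By \cite[Thm 2.2]{APW}, exactly one solution of (\ref{eq:ode}) tends to $X_-$ as $t\to-\infty$, and no other solution remains in a small neighbourhood of $X_-$ for all sufficiently negative times. This is the {\em pullback attractor}. We say that a solution {\em tracks} if it tends to $X_+$ as $t\to\infty$. Blow-up is allowed and counts as a failure to track.

\begin{defn}
A {\em reparametrization} of $\Lambda$ is a shift $\tilde\Lambda=\Lambda\circ\sigma\in\cP(\lambda_-,\lambda_+)$, where $\sigma$ is an increasing $C^2$ diffeomorphism of $\R$. Its {\em tipping set} $\cT(\tilde\Lambda)$ is the set of $r>0$ for which the pullback attractor of (\ref{eq:ode}), with $\tilde\Lambda$ in place of $\Lambda$, does not track.
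\end{defn}

\section{Tracking at all rates}
\label{sec:tracking}

\subsection{Schedules and their limits}

With $\tau=rt$ and $T=1/r$, the equation for $\Lambda\circ\sigma$ is
\begin{equation}
\label{eq:sched}
\frac{dx}{d\tau}=T\,F(x,\sigma(\tau)).
\end{equation}
We denote its pullback attractor by $x_T$. It is convenient to build $\sigma$ in pieces and to smooth it afterwards.

\begin{defn}
For $u<v$ in $\Rb$, a {\em schedule from $u$ to $v$} is a non-decreasing Lipschitz map $\sigma$ from a closed time interval onto $[u,v]\cap\R$. At a finite end point the time interval is bounded, and towards an infinite end point $\sigma$ is eventually affine.
\end{defn}

Schedules can be run one after another, possibly separated by a {\em pause} during which $\sigma$ is constant. We write $\sigma^M(\tau)=\sigma(\tau/M)$. Replacing $\sigma$ by $\sigma^M$ has the same effect as replacing $T$ by $MT$. The next lemma is a uniform version of known facts (compare \cite[Lemma 2.3]{APW} and \cite[Section 3]{KJ}) and is proved in Appendix~A.

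\begin{lemma}
\label{lem:limits}
\begin{itemize}
\item[(i)] Given $\epsilon>0$ and a compact $Q\subset\B_+$ there is an $S$, independent of $\sigma$ and $T$, such that $|x_T-X_-|<\epsilon$ while $\sigma\leq-S$, and every solution that lies in $Q$ at a time when $\sigma\geq S$ tracks.
\item[(ii)] Given $u<v$, $\epsilon>0$ and a compact $Q\subset\B(u)$ there is a $c>0$ with the following property. If a schedule from $u$ to $v$ has Lipschitz constant at most $cT$, then solutions starting in $Q$ end within $\epsilon$ of $X(v)$, or track if $v=\infty$. For $u=-\infty$ this holds for $x_T$, and $|x_T-X(\sigma)|<\epsilon$ throughout.
\item[(iii)] $x_T(\tau)$ is $C^2$ in $T$, with $T$-derivatives that are bounded as $\tau\to-\infty$.
\end{itemize}
\end{lemma}

We call (ii) the {\em slow limit}. On a bounded time interval, solutions starting in a compact set move by $O(T)$ as $T\to0$. With (i) this gives the {\em fast limit}: $x_T(\tau)\to X_-$ for each fixed $\tau$, and for small $T$ all solutions starting in a given compact subset of $\B_+$ track. Part (i) also shows that tracking persists under small changes of $T$, of the initial value, and of $\sigma$ on a bounded time interval. In particular, a tipping set is closed, is bounded away from zero, and is bounded if $X_-\in\B_+$. The least element of a non-empty tipping set is the critical rate of \cite{APW}.

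Let $\sigma$ be a schedule from $-\infty$ to $\infty$. Choose a smooth increasing diffeomorphism $\sigma_*$ equal to $\sigma$ for large $|\tau|$, and an even mollifier $\varphi_\eta$ supported in $[-\eta,\eta]$, where $0<\eta<1$. By {\em smoothing} we mean replacing $\sigma$ by
$$
\sigma_\eta=(1-\eta)\,\sigma*\varphi_\eta+\eta\,\sigma_*
$$
with $\eta$ small. The $\sigma_\eta$ are uniformly Lipschitz diffeomorphisms that equal $\sigma$ outside a fixed bounded interval and converge to $\sigma$ uniformly. Each $\Lambda\circ\sigma_\eta$ is a reparametrization. Solution values at a fixed time, and their first two $T$-derivatives, converge as $\eta\to0$, locally uniformly in $T$.

\begin{lemma}
\label{lem:smooth}
Suppose that $x_T$ tracks for all $T$ in a closed subset $E$ of $(0,\infty)$. If $\inf E>0$ or $X_-\in\B_+$, this remains true after smoothing.
\end{lemma}

\proof The slow limit covers large $T$, uniformly in $\eta$. If $X_-\in\B_+$, the fast limit covers small $T$, uniformly in $\eta$. What remains of $E$ is compact, and there we use persistence of tracking. \qed

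\subsection{Steering by pauses}

\begin{defn}
A schedule from $u$ to $v$ {\em steers into} an open set $W$ if there are a neighbourhood $N$ of $X(u)$ and a compact $Q\subset W$ such that, for all $T>0$, every solution starting in $N$ ends in $Q$. If $u=-\infty$ we consider only the solution $x_T$. If $v=\infty$ we take $W=\B_+$ and require the solutions to track. The schedule is {\em safe} if it steers into $\B(v)$.
\end{defn}

\begin{lemma}
\label{lem:short}
Let $w\in\Rb$ and let $W$ be an open set containing $X(w)$. For all $u<v$ near enough to $w$, every schedule from $u$ to $v$ is safe and, if $v$ is finite, steers into $W$.
\end{lemma}

\proof Take a small sublevel set $Q\subset W$ of a quadratic Lyapunov function at $X(w)$. For all $s$ near $w$, it contains $X(s)$ in its interior, it lies in $\B(s)$, and $F(\cdot,s)$ points into it. So solutions starting in $Q$ stay there. For $v=\infty$ apply Lemma~\ref{lem:limits}(i). \qed

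By compactness of $\Rb$, schedules across the pieces of a fine enough partition are therefore safe. Joining safe schedules directly need not give a safe schedule. The following lemma repairs this with a pause so long that, at each rate, either the pause resets the state or the other two pieces hardly move it.

\begin{lemma}
\label{lem:glue}
Let $\sigma_1$ be a safe schedule from $u$ to $w$, and let $\sigma_2$ be a schedule from $w$ to $v$ that steers into $W$. Suppose that the closure $\Gamma$ of the forward orbit of $X(u)$ under $F(\cdot,w)$ lies in $W$. Then for large $M$ the schedule consisting of $\sigma_1$, a pause of length $M$, and $\sigma_2$ steers into $W$.
\end{lemma}

\proof Let $N_i$ and $Q_i$ be the sets associated with $\sigma_i$, and let $\phi_t$ be the flow of $F(\cdot,w)$. The pause acts as $\phi_{MT}$. Since $Q_1\subset\B(w)$ is compact, there is a $t_0$ with $\phi_t(Q_1)\subset N_2$ for $t\geq t_0$. This deals with all $T\geq t_0/M$.

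Letting $T\to0$ shows that $X(u)\in Q_1$, so $\Gamma$ is compact. Choose a compact neighbourhood $\Gamma'\subset W$ of $\Gamma$ and a ball $N$ about $X(u)$ with $\phi_t(N)\subset\Gamma'$ for $0\leq t\leq t_0$. By the fast limit there are $T_1>0$ and a neighbourhood $N'\subset N_1$ of $X(u)$ such that, for $T\leq T_1$, the schedule $\sigma_1$ carries $N'$ into $N$ and $\sigma_2$ carries $\Gamma'$ into a fixed compact subset of $W$. (If $u=-\infty$, read $x_T$ for $N'$. If $v=\infty$, the solutions from $\Gamma'$ track.) Any $M\geq t_0/T_1$ therefore deals with all $T\leq t_0/M$ as well. \qed

The same proof applies if the schedules contain a {\em jump}, meaning an instantaneous change of $\sigma$ from one finite value $p$ to another $q>p$ that leaves $x$ unchanged. A jump on its own is safe when $X(p)\in\B(q)$.

\subsection{A criterion in arbitrary dimension}

\begin{theorem}
\label{thm:anydim}
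Suppose that either (1) $X(s)\in\B_+$ for all $s\in\Rb$, or (2) $X_-\in\B(s)$ for all $s\in\Rb$. Then some reparametrization of $\Lambda$ has an empty tipping set.
\end{theorem}

\proof Take a fine partition $-\infty=s_0<\dots<s_m=\infty$ and a safe schedule across each piece.

In case (1), the orbit of $X(s_{j-1})$ under $F(\cdot,s_j)$ stays uniformly close to $X(s_j)$, so its closure lies in $\B_+$. Apply Lemma~\ref{lem:glue} with $(u,w,v)=(s_{j-1},s_j,\infty)$ for $j=m-1,\dots,1$.

In case (2), let $\Gamma(s)$ be the closure of the forward orbit of $X_-$ under $F(\cdot,s)$. These orbits converge to $X(s)$ uniformly in $s$, so $\{(x,s):x\in\Gamma(s)\}$ is a compact subset of the open set $\{(x,s):x\in\B(s)\}$. Hence $\Gamma(s_j)\subset\B(s_{j+1})$ if the partition is fine. Apply Lemma~\ref{lem:glue} with $(u,w,v)=(-\infty,s_j,s_{j+1})$ for $j=1,\dots,m-1$.

In both cases Lemma~\ref{lem:smooth} completes the proof. \qed

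Condition (2) holds if the path is forward basin stable and $X_-\in\B_+$. Thus the tipping from forward basin stable paths found in \cite{KJ} can be removed by a change of profile whenever $X_-\in\B_+$. For a cooperative system whose branch is monotonic in $\lambda$, the comparison principle reduces condition (1) to $X_-\in\B_+$.

\section{Tipping sets in one-dimensional systems}
\label{sec:oned}

Throughout this section $n=1$. We write $\B(s)=(a(s),b(s))$ and $\B_+=(a_+,b_+)$, where the end points may be infinite. We fix $\delta>0$ with
\begin{equation}
\label{eq:delta}
[X(s)-\delta,X(s)+\delta]\subset\B(s)\quad\mbox{for all }s\in\Rb.
\end{equation}
The following is implied by the standing assumptions of \cite{APW}.

\begin{asmp}
The finite end points of $\B_+$ are linearly unstable equilibria.
\end{asmp}

We say that $x_T$ {\em tips down} if $\limsup x_T\leq a_+$ and {\em tips up} if $\liminf x_T\geq b_+$, the limits being taken at the right end of its interval of existence. By Lemma~\ref{lem:limits}(i), either $x_T$ tracks or it does one of these. The reflection $x\mapsto-x$ exchanges them.

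If $a_+$ is finite, reversing time in \cite[Thm 2.2]{APW} gives a unique solution $\alpha_T$ of (\ref{eq:sched}) that tends to $a_+$. As in \cite{KL}, we compare it with $x_T$.

\begin{lemma}
\label{lem:gap}
If $x_T\leq\alpha_T$ at some time then $x_T$ tips down. If $x_T>\alpha_T$ at some time then it does not, and if it also lies below a solution that tracks then it tracks. If $X_-\neq a_+$, a strict inequality between $x_T(\tau_0)$ and $\alpha_T(\tau_0)$ that holds for all $T\in(0,T_-]$ survives smoothing.
\end{lemma}

\proof Solutions preserve their order. A solution above $\alpha_T$ that tips down would converge to $a_+$, contrary to uniqueness, and a solution below one that tracks cannot tip up. The last claim is proved like Lemma~\ref{lem:smooth}, since $x_T(\tau_0)\to X_-$ and $\alpha_T(\tau_0)\to a_+$ as $T\to0$, uniformly in $\eta$. \qed

\subsection{Avoidable and unavoidable tipping}

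Our first main result needs no assumption on the other branches of the bifurcation diagram for $\lambda<\lambda_+$.

\begin{theorem}
\label{thm:avoid}
\begin{enumerate}
\item If $X_-\in\B_+$ then some reparametrization of $\Lambda$ has an empty tipping set.
\item The same holds if $X_-\in\partial\B_+$, provided that
\begin{equation}
\label{eq:tails}
\int_{-\infty}^0|\Lambda(s)-\lambda_-|\,ds+\int_0^\infty|\Lambda(s)-\lambda_+|\,ds<\infty.
\end{equation}
\item If $X_-\notin\overline{\B_+}$ then every reparametrization tips at all large rates, and some reparametrization has tipping set exactly $[1,\infty)$.
\end{enumerate}
\end{theorem}

The first half of case 3 is essentially \cite[Thm 3.2, case 3]{APW}, and cases 1 and 2 are its converse. Condition (\ref{eq:tails}) holds for exponentially converging shifts, and can be arranged by a preliminary reparametrization if $\Lambda'>0$. We give two lemmas before the proof.

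\begin{lemma}
\label{lem:steer}
Let $u<v$ in $\Rb$ and let $W$ be an open interval containing $X(u)$ and $X(v)$, with $W=\B_+$ if $v=\infty$. Then some schedule from $u$ to $v$ steers into $W$.
\end{lemma}

\proof Reduce $\delta$ so that also $[X(v)-\delta,X(v)+\delta]\subset W$. For a partition $u=s_0<\dots<s_m=v$ put $y_i=X(s_i)$, $W_i=\B(s_i)$ for $i<m$, and $W_m=W$. By Lemma~\ref{lem:short} we can choose the partition so that $|y_{i+1}-y_i|\leq\delta$ and any schedule from $s_i$ to $s_{i+1}$ steers into $W_{i+1}$.

We show by induction on $k-i$ that if $i<k$ and $y_i\in W_k$, then some schedule from $s_i$ to $s_k$ steers into $W_k$. Let $k-i\geq2$. It is enough to find $j$ with
$$
i<j<k,\qquad |y_j-y_i|\leq\delta,\qquad y_j\in W_k.
$$
Indeed, then $y_i\in W_j$, so the induction hypothesis applies to $(i,j)$ and $(j,k)$. The orbit closure of $y_i$ under $F(\cdot,s_j)$ is the interval between $y_i$ and $y_j$, which lies in $W_k$, so Lemma~\ref{lem:glue} joins the two schedules.

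By symmetry suppose $y_i\leq y_k$, and let $l\leq k$ be the first index after $i$ with $y_l\geq y_i$. Then $y_{l-1}\leq y_i\leq y_l$, so both $y_{l-1}$ and $y_l$ are within $\delta$ of $y_i$. If $l<k$ take $j=l$, noting that $y_l\in[y_i,y_k+\delta]\subset W_k$. If $l=k$ take $j=k-1$, noting that $|y_{k-1}-y_k|\leq\delta$. \qed

For finite $p$ and $q$, we use $\sigma_-$ for a schedule from $-\infty$ to $p$, and $x_T^-$ for the value of $x_T$ at its end. Likewise $\sigma_+$ is a schedule from $q$ to $\infty$, and $\alpha_T^+$ is the value of $\alpha_T$ at its start.

\begin{lemma}
\label{lem:c2}
Let $J\subset(0,\infty)$ be a compact interval. As $M\to\infty$ we have $x^-_{MT}\to X(p)$ and $\alpha^+_{T/M}\to a_+$ in $C^2(J)$, as functions of $T$. If $a$ follows a branch of linearly unstable equilibria over $[\lambda_-,\lambda_+]$, then also $\alpha^+_{MT}\to a(q)$ in $C^2(J)$.
\end{lemma}

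\proof The operator $T\partial_T$ commutes with scaling of $T$. The functions $y_j=(T\partial_T)^jx_T$ are bounded near $-\infty$ and satisfy
$$
y_1'=T(F_xy_1+F),\qquad y_2'=T(F_xy_2+F_{xx}y_1^2+2F_xy_1+F).
$$
As long as $F_x\leq-\kappa<0$ and $|F|\leq\epsilon$ along $x_T$, it follows that $y_1$ and $y_2$ are $O(\epsilon)$, uniformly in $T$. The slow limit now gives the first claim, and reversing time gives the third. For the second, Lemma~\ref{lem:limits}(i) in reversed time gives the same bounds for $\alpha_T$ after a time that depends only on $\epsilon$. Over the remaining bounded time interval, $\alpha_T$ and these two derivatives change by $O(T)$ as $T\to0$. \qed

\proof {\bf (of Theorem~\ref{thm:avoid})} Case 1 follows from Lemmas~\ref{lem:steer} and~\ref{lem:smooth}.

For case 2, suppose that $X_-=a_+$. Choose a finite $w$ with $X_-<X(w)<\min(X_-+\delta,X_+)$. Lemma~\ref{lem:steer} gives safe schedules $\sigma_1$ from $-\infty$ to $w$ and $\sigma_2$ from $w$ to $\infty$. Separate them by a pause of length $M$. As in Lemma~\ref{lem:glue}, there is a $t_0$ independent of $M$ such that $x_T$ tracks for $T\geq t_0/M$, and this survives smoothing.

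Now let $T\leq t_0/M$ with $M$ large. The constants below are independent of $M$ and $T$. Near $X_-$ we have $(x-X_-)F(x,-\infty)\leq0$, so $|x_T-X_-|$ grows at speed $O(T|\Lambda(\sigma_1)-\lambda_-|)$. By (\ref{eq:tails}), $|x_T-X_-|\leq C_1T$ at the start of the pause. The flow of $F(\cdot,w)$ satisfies $\phi_t(X_-)\geq X_-+\gamma t$ for $0\leq t\leq t_0$ and some $\gamma>0$. Hence at the end of the pause
$$
a_++(\gamma M-C_2)T\leq x_T\leq X(w).
$$
On $I=[a_+,X_++\delta]$ we have $(x-X_+)F(x,\infty)\leq0$. So during $\sigma_2$, the distance $|x-X_+|$ grows by at most $C_3T$ over any time interval spent in $I$. Fix a large $M$ with $\gamma M>C_2+2C_3+1$. Smoothing acts on a bounded time interval, and by Gronwall's inequality it changes $x_T$ there by at most $T$ if $\eta$ is small. Applying the growth bound once before and once after the end of that interval, we see that the smoothed solution eventually remains in a compact subset of $\B_+$. It therefore tracks.

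For case 3, suppose that $X_-<a_+$. For any reparametrization and small $T$ we have $x_T(0)<\alpha_T(0)$, which proves the first claim. For the second, choose finite $u<w$ with
$$
X(u)<a_+<X(w)<\min(X(u)+\delta,X_+).
$$
By Lemma~\ref{lem:steer} there are a schedule $\sigma_1$ from $-\infty$ to $u$ that steers into $(-\infty,a_+)$, a safe schedule $\sigma_2$ from $u$ to $w$, and a safe schedule $\sigma_3$ from $w$ to $\infty$. For $M\geq1$, run $\sigma_1^M$, then $\sigma_2^{1/M}$, then a pause of length one ending at $\tau=0$, then $\sigma_3^{1/M}$.

There are $T_-<T_+$, independent of $M$, with the following properties. For $T\leq T_-$ we have $x_T(0)<\alpha_T(0)$, because $x_T$ leaves $\sigma_1^M$ in a fixed compact subset of $(-\infty,a_+)$ and the fast limit applies to the rest. For $T\geq T_+$ there is tracking, because $x_T$ enters $\sigma_2^{1/M}$ close to $X(u)$, leaves it in a fixed compact subset of $\B(w)$, and ends the pause close to $X(w)$.

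On $J=[T_-,T_+]$, Lemma~\ref{lem:c2} shows that $x_T(0)-\alpha_T(0)$ converges in $C^1$ to $\phi_T(X(u))-a_+$ as $M\to\infty$. For large $M$ it therefore has positive derivative. Also $x_T(0)<X(w)$, and the solution through $X(w)$ at $\tau=0$ tracks. All of this survives smoothing. By Lemma~\ref{lem:gap}, tracking then occurs exactly on an interval $T>T_0$, and rescaling time makes $T_0=1$. \qed

\subsection{Classification by the crossing number}

For the rest of Section~\ref{sec:oned} we exclude bifurcations on the basin boundary.

\begin{asmp}
\label{asmp:boundary}
Each of $a$ and $b$ is either identically infinite or follows a continuous branch of linearly unstable equilibria over $[\lambda_-,\lambda_+]$.
\end{asmp}

A level $c\in\R$ is {\em regular} if it is neither a critical value nor a limit at $\pm\infty$ of $X$, $a$ or $b$. Regular levels are dense by Sard's theorem, and each is attained only finitely often.

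\begin{defn}
Let $\nu_a$ be the supremum, over regular levels $c$, of the number of pairs $u<v$ with $X(u)=c=a(v)$. Define $\nu_b$ in the same way. The {\em crossing number} of the path is $\nu=\max(\nu_a,\nu_b)$.
\end{defn}

The crossing number is unchanged by reparametrization. If $\Lambda'>0$, it is found by drawing horizontal lines across the bifurcation diagram.

\begin{theorem}
\label{thm:class}
\begin{enumerate}
\item If $\nu=0$ then $\cT(\tilde\Lambda)$ is empty for every reparametrization $\tilde\Lambda$.
\item If $\nu=1$ then for every reparametrization there is an $r_0>0$ with $\cT(\tilde\Lambda)=[r_0,\infty)$. The pullback attractor converges to an end point of $\B_+$ if and only if $r=r_0$.
\item If $\nu\geq2$, let $K\subset(0,\infty)$ be any finite union of compact intervals, where single points and the empty union are allowed.
\begin{itemize}
\item[(a)] If $X_-\in\B_+$, some reparametrization has $\cT(\tilde\Lambda)=K$.
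\item[(b)] If $X_-\notin\overline{\B_+}$, some reparametrization has $\cT(\tilde\Lambda)=K\cup[R,\infty)$ for an $R$ with $K\subset(0,R)$. Every such $R$ is possible if $X_-<a_+$ and $\nu_a\geq2$, or if $X_->b_+$ and $\nu_b\geq2$.
\item[(c)] If $X_-\in\partial\B_+$ and $K\subset(0,R)$, some reparametrization has $\cT(\tilde\Lambda)\cap(0,R]=K$.
\end{itemize}
\end{enumerate}
\end{theorem}

Case 1 is the forward basin stability criterion of \cite{APW} with closed basins, and is included to complete the list. The new statements are cases 2 and 3.

\subsection{Paths with at most one critical rate}

Since $\nu$ is invariant, it is enough to prove cases 1 and 2 for $\sigma(\tau)=\tau=s$. A {\em subsolution} is a locally Lipschitz function $\xi$ with $\xi'\leq TF(\xi,s)$ almost everywhere. Supersolutions are defined by the reverse inequality.

\begin{lemma}
\label{lem:compare}
A subsolution with $\xi(-\infty)=X_-$ stays below $x_T$, and such a supersolution stays above $x_T$. If $\xi(-\infty)=X_-$, $a\leq\xi\leq X$ and $\xi$ is a bounded subsolution for some $T_1\geq0$, then for all $T>T_1$ we have $x_T\geq\xi$ and $x_T$ does not tip down.
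\end{lemma}

\proof Let $k(s)$ be the mean of $F_x(\cdot,s)$ between $\xi(s)$ and $x_T(s)$, and put $E(s)=\exp(-T\int_{s_0}^sk)$ for some $s_0$ at which $x_T$ is defined. Then
\begin{equation}
\label{eq:weight}
\big(E\,(x_T-\xi)\big)'=E\,\big(TF(\xi,s)-\xi'\big).
\end{equation}
As $X_-$ is linearly stable, $E\to0$ as $s\to-\infty$. This proves the first statement.

In the second statement $F(\xi,s)\geq0$, so the right side of (\ref{eq:weight}) is at least $E(T-T_1)F(\xi,s)\geq0$, and $x_T\geq\xi$. Suppose that $x_T$ tips down. Then $a$ is finite and both $x_T$ and $\xi$ tend to $a_+$. As $a_+$ is linearly unstable, $E\to0$ as $s\to\infty$ too. Integrating (\ref{eq:weight}) gives $F(\xi,s)\equiv0$. So $\xi(s)\in\{a(s),X(s)\}$ for all $s$, and by continuity $\xi=X$. This contradicts $\xi\to a_+$. \qed

\begin{lemma}
\label{lem:rigid}
If $\nu_a=0$ then $x_T$ never tips down. If $\nu_a=1$ then $X_-<a_+$, and there is a $T_0>0$ such that $x_T$ tips down exactly for $T\leq T_0$ and converges to $a_+$ exactly for $T=T_0$.
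\end{lemma}

\proof We use the following observation. If $u<v$ in $\Rb$ and $X(u)<c<a(v)$, then there are $u<u'<v'<v$ with $X(u')=c=a(v')$. This follows from $a<X$ by two uses of the intermediate value theorem.

If $\nu_a=0$, the observation shows that $\xi(s)=\inf_{u\leq s}X(u)$ satisfies $\xi\geq a$. Lemma~\ref{lem:compare} applies with $T_1=0$.

Let $\nu_a=1$. There are no $u_1<u_2<v$ in $\Rb$ with $X(u_2)<\min(X(u_1),a(v))$. Otherwise a regular level between these values would have a crossing pair in $(u_2,v)$ and a further crossing by $X$ in $(u_1,u_2)$. Similarly, there are no $u<v_1<v_2$ with $a(v_1)>\max(X(u),a(v_2))$. Perturbing a crossing pair gives $u<v$ with $X(u)<a(v)$, and the two exclusions then force $X_-\leq X(u)<a(v)\leq a_+$. With $v=\infty$ and $u=-\infty$ respectively, they say that
\begin{equation}
\label{eq:mono}
\min(X,a_+)\quad\mbox{and}\quad\max(a,X_-)\quad\mbox{are non-decreasing.}
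\end{equation}
In particular $X\geq X_-$ and $a\leq a_+$ everywhere. We draw two consequences, valid for every $T$.

First, $X$ is a supersolution on the initial interval where $X<a_+$, and the constant $a_+$ is a subsolution afterwards. Hence $\min(x_T,a_+)\leq X$, and once $x_T$ reaches $a_+$ it never falls below it.

Second, the constant $X_-$ is a subsolution on the initial interval where $a\leq X_-$, so $x_T\geq a$ there. Afterwards $a$ is non-decreasing, so $a-\mu$ is a supersolution for every small $\mu>0$. Hence if $x_T<a$ at some time, then $\limsup x_T<a_+$.

Let $S$ be the set of $T$ for which $x_T\geq a$ wherever $x_T$ is defined. It is closed in $(0,\infty)$, contains all large $T$ and omits all small $T$. If $T_1\in S$, then $\xi=\min(x_{T_1},a_+)$, continued by $a_+$ after any blow-up, satisfies the hypotheses of Lemma~\ref{lem:compare}. So every $T>T_1$ lies in $S$ and does not tip down. Thus $S=[T_0,\infty)$, there is no tipping down for $T>T_0$, and $\limsup x_T<a_+$ for $T<T_0$. Finally, if $x_{T_0}$ exceeded $a_+$ at some time, then so would $x_T$ for some $T<T_0$, and it would never fall below $a_+$ again. Hence $a\leq x_{T_0}\leq a_+$, and $x_{T_0}\to a_+$. \qed

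\proof {\bf (of Theorem~\ref{thm:class}, cases 1 and 2)} Apply Lemma~\ref{lem:rigid} and its reflection. We cannot have $\nu_a=\nu_b=1$, since this would give $b_+<X_-<a_+$. \qed

\subsection{Prescribing the tipping set}

We call $(u,v)$ an {\em opposed pair} if $u<v$ are finite and
$$
X(u)=a(v),\qquad X'(u)\,a'(v)<0.
$$
An opposed pair exists whenever $\nu_a\geq2$. For at some regular level there are either two crossings by $X$ before the last crossing by $a$, or two crossings by $a$ after the first crossing by $X$, and consecutive crossings have slopes of opposite sign.

Slowing down near $u$ and slowing down near $v$ have opposite effects on the gap $x_T-\alpha_T$, and we will use this to shape the gap as a function of $T$. The next two lemmas provide schedules $\sigma_\pm$ that lead to and from the pair without introducing unwanted critical rates.

\begin{lemma}
\label{lem:onesided}
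Let $p<q$ be finite, and suppose that $X_--a_+$ and $X(p)-a(q)$ are finite, non-zero and of the same sign. Then $\sigma_\pm$ can be chosen so that, for $T\in(0,\infty)$, $x_T^-$ is bounded and $x_T^--\alpha_T^+$ has this sign and is bounded away from zero.
\end{lemma}

\proof Suppose that the sign is negative; otherwise reverse all inequalities. Then $X(p)<a_+$ or $X_-<a(q)$.

Let $X(p)<a_+$. Apply Lemma~\ref{lem:steer} to $X$ with $W=(-\infty,a_+)$, and in reversed time to $a$ with $W=(X(p),\infty)$. This gives $\sigma_\pm$ and $\mu>0$ such that $x_T^-$ is bounded, $x_T^-\leq a_+-2\mu$ and $\alpha_T^+\geq X(p)+2\mu$ for all $T$. By the fast limit there is a $T_1$ with $\alpha_T^+\geq a_+-\mu$ for $T\leq T_1$. After replacing $\sigma_-$ by $\sigma_-^M$ with $M$ large, the slow limit gives $x_T^-\leq X(p)+\mu$ for $T\geq T_1$. So $x_T^--\alpha_T^+\leq-\mu$ for all $T$.

If $X_-<a(q)$, use the intervals $(-\infty,a(q))$ and $(X_-,\infty)$ instead, and stretch $\sigma_+$. \qed

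\begin{lemma}
\label{lem:twosided}
Suppose that $X_-\in\B_+$ and $\nu\geq2$. After a reflection if necessary, there is an opposed pair $(u,v)$ with the following property. For each $(p,q)$ near $(u,v)$ with $X(p)>a(q)$, there are $\sigma_\pm$ and $\mu>0$ such that $x_T^-$ is bounded and, for all $T$, every solution that starts $\sigma_+$ within $\mu$ of $x_T^-$ tracks.
\end{lemma}

\proof We first choose $(u,v)$ so that for each such $(p,q)$ there is a finite $p'\leq p$ with
\begin{equation}
\label{eq:access}
X(p')\in\B(s)\quad\mbox{for all }s\in[q,\infty].
\end{equation}

Suppose that some regular level $c\in\B_+$ satisfies $c=X(u_0)\notin\B(v_0)$ with $u_0<v_0$. Let $v$ be the last time at which $c\notin\B(v)$. After a reflection, $a(v)=c$ and $a'(v)<0$. Let $u$ be the last time before $v$ with $X(u)=c$, so that $X'(u)>0$. Then (\ref{eq:access}) holds with $p'=p$: for $s$ near $v$ because $a$ decreases there, and for the remaining $s$ by compactness.

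Suppose instead that there is no such level. A regular level $c$ that has a crossing pair then lies outside $\overline{\B_+}$, and after a reflection $c<a_+<X_-$. Let $u$ be the first time with $X(u)=c$ and $v$ the last time with $a(v)=c$. Since $a(u)<c<a_+$, we have $u<v$ and $X'(u)<0<a'(v)$. Choose $p'<u$ such that $X(p')$ is a regular level in $(a_+,X_-)$. Our supposition gives (\ref{eq:access}).

Now start from the jump from $p$ to $q$, which is safe. To extend it backwards to $p'$, choose $p'=p_0<\dots<p_l=p$ such that each $X(p_i)$ lies between $X(p')$ and $X(p)$, hence in $\B(q)$, and consecutive values differ by at most $\delta$. By (\ref{eq:delta}) and Lemma~\ref{lem:steer} each step has a safe schedule. Lemma~\ref{lem:glue} attaches these one at a time, giving a safe schedule from $p'$ to $q$. Next extend forwards to $\infty$, using (\ref{eq:access}) exactly as in case (2) of Theorem~\ref{thm:anydim}, with $X(p')$ in place of $X_-$. Finally extend backwards to $-\infty$ as before, using $X_-,X(p')\in\B_+$.

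Let $\sigma_\pm$ be the parts before and after the jump. The solution that starts $\sigma_+$ at $x_T^-$ tracks for every $T$. Moreover $x_T^-$ is continuous in $T$, tends to $X_-\in\B_+$ as $T\to0$, and tends to $X(p)\in\B(q)$ as $T\to\infty$. The fast and slow limits give a uniform $\mu$ for small and large $T$, and compactness gives one in between. \qed

\proof {\bf (of Theorem~\ref{thm:class}, case 3)} By the observation in the proof of Lemma~\ref{lem:rigid}, $X_-<a_+$ implies $\nu_a\geq1$. Up to reflection, we are therefore in one of four situations:
\begin{itemize}
\item[(I)] $X_-\in\B_+$;
\item[(II)] $X_-<a_+$ and $\nu_a\geq2$;
\item[(III)] $X_->b_+$, $\nu_b=1$ and $\nu_a\geq2$;
\item[(IV)] $X_-\in\partial\B_+$ and $\nu_a\geq2$.
\end{itemize}
In (I) let $(u,v)$ be given by Lemma~\ref{lem:twosided}. Otherwise let it be any opposed pair. Let $P$ be the monic polynomial with a simple root at each end point of a non-trivial component of $K^{-1}=\{1/r:r\in K\}$, and a double root at each isolated point. In (II) include a further simple root at $1/R$. The set of $T>0$ with $P(T)\leq0$ is then $K^{-1}$, together with $(0,1/R]$ in (II). Let $m$ be the degree of $P$.

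\medskip\noindent{\em Step 1: a Laplace transform with the sign of $P$.} We use Laguerre's rule of signs \cite[Part V]{PS}: if a non-zero polynomial $k$ changes sign at most $j$ times in $(0,1)$, then $\int_0^1e^{-Tt}k(t)\,dt$ has at most $j$ real zeros, counted with multiplicity. (Multiply by $e^{Tt_0}$, where $t_0$ is a sign change, differentiate, and use Rolle's theorem and induction.) The functions
$$
h(T)=h_\infty+\int_0^1e^{-Tt}k(t)\,dt,\qquad \deg k<m,
$$
form a space of dimension $m+1$. Choose a non-zero $h$ that vanishes at the roots of $P$ with their multiplicities. If $m\geq1$ then $k\neq0$, and the integral and $h'$ each have at most $m-1$ real zeros. So $h_\infty\neq0$, and $h$ has exactly the real zeros of $P$, with the same multiplicities. Normalize so that $h_\infty=1$. Then $h$ has the same sign as $P$ everywhere. For $m=0$ we simply have $h=1$.

Let $\ell=(\ell_1,\dots,\ell_m)$ list the value of a function at each root of $P$ and its derivative at each double root. Functions of the form $1$, $e^{-T_it}$ and $te^{-T_it}$, with distinct $T_i>0$, are linearly independent on $[0,1]$. So there are polynomials $k_\theta$, affine in $\theta\in\R^m$, with $k_0=k$ and $\int_0^1k_\theta=\int_0^1k$, such that
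$$
h_\theta(T)=1+\int_0^1e^{-Tt}k_\theta(t)\,dt\quad\mbox{satisfies}\quad\ell(h_\theta)=\theta.
$$
Fix a compact interval $J_0\subset(0,\infty)$ with the roots of $P$ in its interior. There are a closed ball $\Theta$ about $0\in\R^m$ and a $\mu_0>0$ with the following property.
\begin{itemize}
\item[($*$)] Let $J\subset(0,\infty)$ be any compact interval containing $J_0$, and let $D_\theta\in C^2(J)$ depend continuously on $\theta\in\Theta$. If $D_\theta-h_\theta$ always has norm less than $\mu_0$ in $C^0(J)$ and in $C^2(J_0)$, then some $D_\theta$ has the same sign as $P$ throughout $J$.
\end{itemize}
To see this, note that on $[0,\infty)$ the function $h$ is bounded away from zero outside any neighbourhood of the roots, that $h'\neq0$ at simple roots, and that $h''\neq0$ at double roots. So any $D$ close enough to $h$ in these two norms, with $\ell(D)=0$, has the sign of $P$. Take $\Theta$ small, and then $\mu_0$ so small that $\theta\mapsto\ell(h_\theta-D_\theta)$ maps $\Theta$ into itself. Brouwer's theorem gives a fixed point, and there $\ell(D_\theta)=0$.

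\medskip\noindent{\em Step 2: two small ramps.} Put $\kappa=-F_x(X(u),u)>0$ and $\beta=F_x(a(v),v)>0$. Since the pair is opposed, a large constant $g>0$ makes
$$
g_\theta(t)=-\frac{k_\theta(t)+a'(v)\,g}{X'(u)}
$$
positive for all $t\in[0,1]$ and $\theta\in\Theta$. For small $\epsilon>0$ put $v_1=v-\epsilon/a'(v)$, and define two schedules, the {\em ramps}
$$
\sigma(\tau)=u-\epsilon\int_0^{-\kappa\tau}g_\theta(t)\,dt\quad(-1/\kappa\leq\tau\leq0),\qquad
\sigma(\tau)=v_1+\epsilon g\beta\tau\quad(0\leq\tau\leq1/\beta).
$$
The first runs from some $p$ to $u$ and the second from $v_1$ to some $q$. Neither $p$ nor $q$ depends on $\theta$. Let $\hat x_T$ be the final value of the solution that starts the first ramp at $X(p)$. Let $\hat\alpha_T$ be the initial value of the solution that ends the second ramp at $a(q)$.

On the first ramp, $z=(x-X(\sigma))/\epsilon$ starts at zero and satisfies
$$
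z'=T\epsilon^{-1}F(X(\sigma)+\epsilon z,\sigma)-X'(\sigma)\,\kappa g_\theta(-\kappa\tau).
$$
As $\epsilon\to0$, the right side converges with two $z$-derivatives to $-T\kappa z-X'(u)\kappa g_\theta(-\kappa\tau)$. So the final value of $z$ tends to $-X'(u)\int_0^1e^{-Tt}g_\theta(t)\,dt$. On the second ramp, $z=(x-a(\sigma))/\epsilon$ ends at zero and has limiting equation $z'=T\beta z-a'(v)g\beta$. So its initial value tends to $a'(v)g\int_0^1e^{-Tt}dt$. Since $(X(u)-a(v_1))/\epsilon\to1$, we obtain
\begin{equation}
\label{eq:model}
(\hat x_T-\hat\alpha_T)/\epsilon\to h_\theta(T)
\end{equation}
in $C^2$ on bounded intervals of $T$, uniformly in $\theta$. The convergence is also uniform on $[0,\infty)$. This is because $F_x\leq-\kappa/2$ on the first ramp and $F_x\geq\beta/2$ on the second, which gives $|z|\leq C\min(1,1/T)$ with $C$ independent of $\epsilon$.

Fix $\epsilon$ so small that the error in (\ref{eq:model}) is below $\mu_0/2$ in $C^0([0,\infty))$ and in $C^2(J_0)$, and so that the following hold:
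\begin{itemize}
\item $u<v_1$, $X(u)\in\B(v_1)$ and $\sup_{T,\theta}\hat x_T<X(v_1)$;
\item the second ramp is safe (Lemma~\ref{lem:short});
\item $X(p)-a(q)$ has the sign of $P(0)$, by (\ref{eq:model}) at $T=0$;
\item in (I), the pair $(p,q)$ is close enough to $(u,v)$ for Lemma~\ref{lem:twosided}.
\end{itemize}

\medskip\noindent{\em Step 3: assembly.} We have $P(0)<0$ in (II) and $P(0)>0$ otherwise. So we can take $\sigma_\pm$ from Lemma~\ref{lem:twosided} in (I) and from Lemma~\ref{lem:onesided} in (II) and (III). In (IV) take any $\sigma_\pm$. Let $\sigma_0$ be a safe schedule from $u$ to $v_1$, given by Lemma~\ref{lem:steer}. For $M\geq1$ run
$$
\sigma_-^M,\quad\mbox{the first ramp},\quad\sigma_0^{1/M},\quad\mbox{the second ramp},\quad\sigma_+^M,
$$
with the second ramp starting at $\tau=0$. We choose $J=[T_-,T_+]\supset J_0$, independent of $M$ and $\theta$, as follows.

All pieces except the middle one have Lipschitz constants bounded independently of $M$ and $\theta$. By the slow limit there is a $T_+$ such that, for $T\geq T_+$, $x_T$ enters the middle piece close to $X(u)$, leaves it in a fixed compact subset of $\B(v_1)$, and then tracks.

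The three inner pieces have bounded total duration, so they move the bounded quantity $x^-_{MT}$ by $O(T)$. By the choice of $\sigma_\pm$ there is a $T_-$ such that, for $T\leq T_-$, $x_T$ tracks in (I), starts $\sigma_+^M$ strictly below $\alpha_T$ in (II), and starts it strictly above $\alpha_T$ in (III). In (IV) we only require $T_-\leq1/R$.

For $T\in J$ put $D_\theta(T)=(x_T(0)-\alpha_T(0))/\epsilon$. As $M\to\infty$, the solution map of the middle piece tends to the identity, locally in $C^2$ as a function of $(x,T)$. By Lemma~\ref{lem:c2}, $x_T(0)\to\hat x_T$ and $\alpha_T(0)\to\hat\alpha_T$ in $C^2(J)$, uniformly in $\theta$. So for large $M$ the family $D_\theta$ satisfies the hypothesis of ($*$), and $x_T(0)<X(v_1)$. Also, the solution through $X(v_1)$ at $\tau=0$ tracks for all $T\in J$, since the second ramp is safe and the slow limit applies to $\sigma_+^M$. Fix such an $M$.

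Now smooth, using the same $\sigma_*$ and $\eta$ for all $\theta$. By Lemmas~\ref{lem:smooth} and~\ref{lem:gap}, whose proofs are uniform over the compact set $\Theta$, the conclusions for all three ranges of $T$ persist. Choose $\theta$ by ($*$). By Lemma~\ref{lem:gap}, for $T\in J$ the solution $x_T$ tips down if $P(T)\leq0$ and tracks if $P(T)>0$.

This completes the proof in (I), (II) and (IV). In (III) there is no tipping down for $T\leq T_-$. The reflection of Lemma~\ref{lem:rigid}, applied to the reparametrization just built, shows that $x_T$ tips up exactly for $T\leq T_0$, for some $T_0>0$. As it does not tip up on $J$, we have $T_0<T_-$. So the tipping set is $K\cup[R,\infty)$ with $R=1/T_0$. \qed

\section{Examples and counterexamples}
\label{sec:examples}

\subsection{Pulses and an energy balance model}

Let $\Lambda'>0$ and $f(x,\lambda)=1-(x-G(\lambda))^2$, so that the stable branch is $G+1$ and its basin is $(G-1,\infty)$. If $G$ increases monotonically by more than $2$, then $\nu=1$ and every profile has a single critical rate. If $G$ is a pulse that rises from $0$ to a height above $2$ and returns to $0$, then $\nu\geq2$ and $X_-=X_+$. However high the pulse, it can be timed to be harmless at every rate. It can equally be timed to tip exactly for $r\in[1,2]\cup\{3\}$.

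In the energy balance model of \cite[Section 4]{APW}, $f$ is a positive multiple of $-x^4+\beta(\lambda)x^2-\gamma(\lambda)$. Suppose that $\beta,\gamma>0$ and $\beta^2>4\gamma$ throughout. Then $a<X$ are the two positive roots, $b=\infty$, and both main theorems apply. Tipping can be avoided at all rates if $X_->a_+$ and cannot if $X_-<a_+$. In the second case, the critical rate is unique for every profile if and only if (\ref{eq:mono}) holds, since (\ref{eq:mono}) allows at most one crossing pair at each regular level.

\subsection{A saddle-node on the basin boundary}

Without Assumption~\ref{asmp:boundary}, no classification in terms of the bifurcation diagram is possible.

\begin{prop}
\label{prop:fold}
There are smooth scalar systems $f$ and $\varrho f$, with $\varrho(x,\lambda)>0$, whose common bifurcation diagram has just one bifurcation, a generic saddle-node, and which have the following property. For $f$, every shift with $\Lambda'>0$ has a half-line as its tipping set. For $\varrho f$, some such shift does not.
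\end{prop}

\proof For $\lambda\in[0,3]$ let
$$
f(x,\lambda)=(\xi(\lambda)-x)\big(1-\chi(\lambda)\psi(x)\big),
$$
with smooth $\xi$, $\chi$ and $\psi$ as follows. The function $\xi$ decreases strictly from $\xi(0)=0$ to $\xi(1)=-2$, increases strictly to $\xi(2)=4$, and is then constant. The function $\chi$ vanishes on $[0,2]$, with $\chi'>0$ on $(2,3]$ and $\chi(3)=2$. The function $\psi$ is supported in $[1,3]$, with $\psi'>0$ on $(1,2)$, $\psi'<0$ on $(2,3)$, and a non-degenerate maximum $\psi(2)=1$. The stable path is $X=\xi\circ\Lambda$. A saddle-node at $\chi=1$ creates an increasing unstable branch $a\in(2,3)$, and $X_-=0<a_+$.

Until it first reaches $1$, the solution $x_T$ agrees with the function $z_T$ given by
$$
z_T(s)-1=T\int_0^\infty e^{-Tt}\big(X(s-t)-1\big)\,dt.
$$
The function $X-1$ changes sign once, at $s_1$ say. Suppose that $x_{T_1}$ tracks, let $s_2>s_1$ be the first time it equals $1$, and let $T>T_1$. At $s=s_2$ the integral for $T_1$ vanishes, and its integrand is positive for $t<t_*=s_2-s_1$ and negative afterwards. Multiplying the integrand by $e^{-(T-T_1)(t-t_*)}$ shows that $z_T(s_2)>1$. So $x_T$ reaches $1$ between $s_1$ and $s_2$. It cannot fall back, so $x_T(s_2)\geq1$.

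After $s_2$ we have $x_{T_1}\leq X$. Also $x_{T_1}>a$ whenever $a$ is finite, because $a$ increases and a solution at or below it can never track. So $F\geq0$ along $x_{T_1}$, which is therefore a subsolution for $T$ after $s_2$. Thus $x_{T_1}\leq x_T\leq4$ there, and $x_T$ tracks. As small $T$ tip and large $T$ track, the tipping set is a half-line.

Now let $\varrho=1$ where $\lambda\leq1$ or $x\geq-1/2$, and let $\varrho(x,2)\leq1/200$ for $x\leq-1$. For $\varrho f$, pause for time $1$ at $\lambda=1$ and for time $8$ at $\lambda=2$, and run the other pieces very quickly. For $T=1/4$ the two pauses carry $0$ first to $-2(1-e^{-1/4})>-1/2$ and then to $4-(6-2e^{-1/4})e^{-2}>3$. For $T=2$ the first pause carries $0$ below $-1.7$, and the second moves it by at most $16\cdot6/200<1/2$. By the fast limit, $r=4$ tracks and $r=1/2$ tips, and both outcomes survive smoothing. \qed

\subsection{Two planar systems}

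Theorem~\ref{thm:avoid} fails for $n=2$, and no condition on the autonomous phase portraits can replace it.

\begin{prop}
\label{prop:plane}
\begin{itemize}
\item[(a)] For each $k\geq1$ there is a smooth planar system, with only hyperbolic equilibria and with $X_-=X_+$, such that the tipping set of every $\Lambda\in\cP(\lambda_-,\lambda_+)$ has at least $k$ components.
\item[(b)] There are a smooth planar system $f$, a shift $\Lambda$ and a smooth function $\varrho\geq1$ of the state alone such that $\Lambda$ never tips for $f$, while every reparametrization of $\Lambda$ tips at some rate for $\varrho f$.
\end{itemize}
\end{prop}

\proof For (a) we use the familiar phase slips of a driven oscillator. In polar coordinates, for $\lambda\in[0,2\pi k]$, let
$$
\frac{d\rho}{dt}=\rho(1-\rho^2),\qquad\frac{d\vartheta}{dt}=-\rho^2\sin2(\vartheta-\lambda),
$$
with stable branch $\rho=1$, $\vartheta=\lambda$. The pullback attractor lies on the unit circle. Its lift $\vartheta_T$ to $\R$ tends to $0$ for small $T$ and to $2\pi k$ for large $T$. For each integer $j$, the lifted equation has a unique solution that tends to $(j+\frac12)\pi$. It is globally defined and continuous in $T$, and solutions strictly between two consecutive ones tend to the multiple of $\pi$ between their limits. By the intermediate value theorem there are $T_0<T_1<\dots<T_{2k}$ with $\vartheta_{T_j}\to j\pi$. In the plane, even $j$ give tracking and odd $j$ give tipping.

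For (b), let $z=(x,y)$ and fix $\Lambda\in\cP(0,4)$ with $\Lambda'>0$. We use smooth non-negative functions as follows. The function $\xi(\lambda)$ is non-decreasing, vanishes near $0$ and equals $1$ on $[1,4]$. The functions $\chi_1$, $\chi_2$, $\chi_3$ of $\lambda$ are positive exactly on $[0,2)$, $(2,3)$, $(3,4]$ respectively. The function $\omega(z)$ is positive exactly on the open disc of radius $1/4$ about $(1,0)$. The function $\psi(x)$ is supported in $[1/8,5/8]$, with $\psi(1/4)=\psi(1/2)>0$. Put
$$
f(z,\lambda)=\big(\chi_1(\lambda)+\omega(z)\big)\big((\xi(\lambda),0)-z\big)+\chi_2(\lambda)\,(0,\psi(x))+\chi_3(\lambda)\,V(z).
$$
In the coordinates $x$ and $w=y-\gamma(x)$, the field $V$ is $\dot x=1-x$, $\dot w=-\sin\pi w$. The smooth function $\gamma$, supported in $[1/8,5/8]$, is chosen below. The branch $(\xi,0)$ is linearly stable.

Consider $\varrho(x)f$ with any reparametrization, and let $L$ be the length of $\tau$-time for which $2\leq\lambda\leq3$. A solution tracks if and only if $|w|<1$ when $\lambda=3$. When $\lambda=2$, the pullback attractor is at $(p(T),0)$, where $p$ is continuous with limits $0$ and $1$ as $T\to0$ and $T\to\infty$. It is non-decreasing, because $x\leq\xi$ makes each solution a subsolution for larger $T$. If $p(T)>3/4$, the solution stays on the axis and tracks. Otherwise, when $\lambda=3$ it is at
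$$
x=p(T),\qquad y=TL\,\varrho(p(T))\,\psi(p(T)).
$$

Take first $\varrho=1$ and the shift $\Lambda$. Where $p\leq3/4$ the equation for $x$ is linear, and $1-p(T)=\int e^{-TA(s)}\,d\xi(\Lambda(s))$ with $A(s)=\int_s^\infty\chi_1(\Lambda)$. So $p$ is smooth with $p'>0$ there. Define $\gamma(x)=L\,p^{-1}(x)\psi(x)$, and scale $\psi$ so that $\gamma(1/4)=2$. Then $w=0$ at $\lambda=3$ for all $T$, and $\Lambda$ never tips.

Now choose $\varrho\geq1$ with $\varrho(1/4)=1$ and $\varrho(1/2)=\gamma(1/2)+1$. For any reparametrization, with its own $p$ and $L$, there are $T_1<T_2$ with $p(T_1)=1/4$ and $p(T_2)=1/2$. If $T_1$ gives tracking then $T_1L\psi(1/4)>1$. For $T_2$ we then have $y>\varrho(1/2)=\gamma(1/2)+1$ at $\lambda=3$, which gives tipping. \qed

The two systems in (b) are bifurcation-equivalent in the sense of \cite[Section 2.5]{APW}: for each fixed $\lambda$ they have the same oriented orbits.

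\section{Discussion}
\label{sec:discuss}

In one dimension, Theorem~\ref{thm:avoid} shows that the only tipping a system can force on all profiles is the tipping seen in the limit of an instantaneous shift. When the basin boundary does not bifurcate, Theorem~\ref{thm:class} shows that the supremum of the number of critical rates, over all profiles, is zero, one or infinite. Which of these occurs depends only on the order in which the path and its basin boundary cross horizontal lines. Propositions~\ref{prop:fold} and~\ref{prop:plane} show that, once the boundary bifurcates or the dimension exceeds one, the speed of the autonomous flow matters as well as its direction.

Some cases remain open. We have not treated tipping sets with infinitely many components, nor paths that themselves pass through bifurcation points. We have not found all possible values of $R$ in situation (III), which needs a basin bounded on both sides. When $X_-\in\partial\B_+$, we prescribe a non-empty tipping set only on a bounded range of rates. The system in Proposition~\ref{prop:plane}(b) has non-isolated equilibria away from the stable branch, so it does not exclude a criterion for generic planar systems.

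Our profiles use many widely separated time scales, and we give no bound on their ratio. For applications it would be useful to know how large this ratio must be if tipping is to be avoided at every rate.

\appendix

\section*{Appendix A: Proof of Lemma~\ref{lem:limits}}

\proof (i) Take a small sublevel set of a quadratic Lyapunov function at $X_-$. For $s\leq-S$ with $S$ large, $F(\cdot,s)$ points into it. The pullback attractor lies in it at early times, and so remains there while $\sigma\leq-S$.

For the second claim we use the converse Lyapunov theorem \cite[Thm 4.17]{Khalil}. It gives a smooth $V\geq0$ on $\B_+$ that vanishes only at $X_+$, has compact sublevel sets, and satisfies $\nabla V\cdot F(x,\infty)<0$ for $x\neq X_+$. Choose $L$ with $Q\subset\{V<L\}$. For each $\mu\in(0,L]$, the function $\nabla V\cdot F(x,s)$ is bounded above by a negative constant on $\{\mu\leq V\leq L\}$ for all large $s$. Taking $\mu=L$ gives an $S$ such that $\{V\leq L\}$ is forward invariant once $\sigma\geq S$. A solution in this set eventually enters and remains in $\{V\leq\mu\}$ for each $\mu$, so it tracks.

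(ii) Let $A(s)=F_x(X(s),s)$, let $H(s)$ be the positive definite solution of $A^{\top}H+HA=-I$, and put $V(x,s)=(x-X(s))^{\top}H(s)(x-X(s))$. Both $X$ and $H$ have bounded derivatives, and $H$ and $H^{-1}$ are bounded. So there are positive constants $V_0$, $c_1$ and $C$ such that, in the original time $t=T\tau$,
$$
\frac{dV}{dt}\leq-c_1V+Cc\quad\mbox{whenever }V\leq V_0.
$$
For small $c$ this gives the claims about the distance from $x_T$ to $X(\sigma)$. If $u$ is finite, the flow of $F(\cdot,u)$ carries $Q$ into a prescribed small neighbourhood of $X(u)$ in a bounded time. For small $c$ the same is true of the non-autonomous flow, since $\sigma$ moves by $O(c)$ in that time. The inequality then keeps the solution within $\epsilon$ of $X(\sigma)$. If $v=\infty$, tracking follows from (i).

(iii) Fix $T$, and take $\tau_0$ very negative. The map $(x,T)\mapsto x'-TF(x,\sigma)$ is $C^2$ from $C_b^1((-\infty,\tau_0])\times(0,\infty)$ to $C_b((-\infty,\tau_0])$. Its derivative in $x$ at $x_T$ is a small perturbation of $y\mapsto y'-TA(-\infty)y$, and so is invertible. The implicit function theorem gives a $C^2$ family of bounded solutions near $X_-$, and by uniqueness these are the pullback attractors. Smooth dependence for ordinary differential equations extends the conclusion beyond $\tau_0$. \qed

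\end{document}
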